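\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{flushleft}
{\Large\bf A short proof of the bound--state estimates \\ for
window--coupled strips and layers}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\noindent
We give an elementary proof of the theorems of Exner and Vugalter on
two Dirichlet strips or layers which communicate through small
windows. A single orthogonal projection bounds the Laplacian from
below by a Schr\"odinger operator in which a window of size $a$ is
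replaced by a well of depth proportional to $a$. This inequality
holds in both dimensions. It controls the position of the ground
state as well as the number of eigenvalues.

\section{Introduction}

An opening in the wall between two parallel Dirichlet waveguides
always produces a bound state \cite{BGRS,ESTV}. Exner and Vugalter
determined the order of its binding energy for small openings. For
two strips with one window of width $2a$, it lies between two
multiples of $a^4$ \cite{EV1}. In \cite{EV2} they extended this to
$N$ windows, and showed that for two layers the corresponding bounds
have the form $\exp(-ca^{-3})$.

Most of the work in \cite{EV1,EV2} goes into bounding the eigenvalue
from below. It involves the full transverse--mode expansion, a
reduction to functions with prescribed decay in each mode, and
separate estimates of low and high modes near the window. The leading
coefficients were found later, by matching of asymptotic expansions
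\cite{Po1,Po2,Ga}, and by H\"anel and Weidl \cite{HW} through an
expansion of the Dirichlet--to--Neumann operator combined with the
Birman--Schwinger principle. These methods give more than two--sided
bounds, but they need correspondingly more machinery.

Our purpose is to prove both theorems of \cite{EV2} by a short
variational argument. We project onto the first transverse mode and
observe that the energy of the remainder controls its \emph{whole}
Dirichlet integral. The remainder can then be eliminated by
integrating along semicircles and completing a square. The outcome,
Proposition~\ref{comparison}, is a rigorous one--sided version of the
effective potential well proposed as a heuristic in
\cite[Sec.~4]{EV2}. Comparison with a Schr\"odinger operator is a
familiar device for such systems, see e.g.\ \cite{ELW}. However, the
potential given by the lowest transverse eigenvalue has a depth
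independent of the window size, and so it misses the correct order.

Several ingredients are borrowed. The integration by parts in
(\ref{identity}), and trial functions made of a long plateau and a
local bump, are used in \cite{EV1,EV2}; the latter idea goes back to
\cite{GJ}. Lemma~\ref{transverse} and its proof are a special case of
\cite[Lemma~4.1]{EV1}. Lemma~\ref{trace} is a standard Hardy--type
argument. We count eigenvalues by a form of Neumann bracketing, which
\cite{ESTV,Bo} apply to the waveguide itself, and our bounds for
shallow wells are rough versions of those in \cite{Si}. All of these
steps are proved below. Section~2 treats strips, with the
dimension--independent steps written so that Section~3 can apply them
to layers.

\section{Strips with $N$ windows}

Let $n\in\{1,2\}$ and let $\WW\subset\R^n$ be bounded and open. We
write points of $\Sigma:=\R^n\times(-d_2,d_1)$ as $(x,y)$ and put
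$$
\Omega:=\Sigma\setminus\big((\R^n\setminus\WW)\times\{0\}\big),\qquad
d:=\max\{d_1,d_2\},\qquad D:=d_1+d_2 .
$$
The operator $H=H(d_1,d_2;\WW)$ is the Dirichlet Laplacian on
$\Omega$, given by the form $\|\nabla\psi\|^2$ on $H^1_0(\Omega)$.
For $n=1$ we fix distinct points $x_1,\dots,x_N$ and set
$$
\WW:=\bigcup_{k=1}^N\,(x_k-a_k,x_k+a_k),\qquad
I(\WW):=2\sum_{k=1}^N a_k^2 .
$$

\begin{theorem} \label{strips}
{\rm (i)} $\sigma_{\rm ess}(H)=[(\pi/d)^2,\infty)$. The discrete
spectrum is finite and lies in $((\pi/D)^2,(\pi/d)^2)$; it is
nonempty if $\WW\ne\emptyset$.

\noindent
{\rm (ii)} There are $c_1,c_2>0$, depending on $d$ only, such that
for all sufficiently small $I(\WW)$ the discrete spectrum is a single
simple eigenvalue $\epsilon(\WW)$, and
\begin{equation} \label{2D}
-c_1I(\WW)^2\le\epsilon(\WW)-\Big(\frac{\pi}{d}\Big)^2
\le-c_2I(\WW)^2 .
\end{equation}
\end{theorem}

\noindent
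\emph{Proof:} By reflection and scaling we may assume
$d_2\le d_1=\pi$, so that $(\pi/d)^2=1$. It suffices to consider real
functions, and we extend elements of $H^1_0(\Omega)$ by zero. Put
$$
L(\psi):=\|\nabla\psi\|^2-\|\psi\|^2,\qquad
\epsilon:=\inf\sigma(H)=1+\inf_{\psi\neq 0}\frac{L(\psi)}{\|\psi\|^2}\,.
$$
We use the same symbol $L$ for functions on
$\Sigma_+:=\R^n\times(0,\pi)$. Let $\beta:=\sqrt{2/\pi}$, and let
$\chi(y):=\beta\sin y$ on $[0,\pi]$ and $\chi(y):=0$ elsewhere. If
$v$ is an $H^1$ function on $\Sigma$ or $\Sigma_+$ which vanishes at
$y=\pi$, integration by parts gives
$\int_0^\pi(\chi'v_y-\chi v)\,dy=-\beta v(x,0)$. Hence, for
$u\in H^1(\R^n)$,
\begin{equation} \label{identity}
L(u\chi+v)=\|\nabla u\|^2+L(v)-2\beta\int u(x)v(x,0)\,dx
\qquad\mbox{if}\quad(\chi\nabla u,\nabla_xv)=0 .
\end{equation}
Both bounds will follow from this identity.

\medskip\noindent
\emph{(a) The upper bound.} Let $n\in\{1,2\}$ and
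$\WW\subset B_\rho:=\{x:|x|<\rho\}$. Choose disjoint open balls in
$\WW$ with centres $z_k$ and radii $r_k\le d_2$, and put
$$
S:=\sum_k r_k^{n+1},\qquad
v(x,y):=\frac14\sum_k\Big(r_k-\sqrt{|x-z_k|^2+y^2}\,\Big)_+ .
$$
Then $v\in H^1_0(\Omega)$. The formulae for the volumes of a ball and
a cone give, in both dimensions, $\|\nabla v\|^2\le\pi S/12$ and
$\int v(x,0)\,dx\ge S/4$. Suppose that $u:\R^n\to[0,1]$ is a
Lipschitz function such that, for some $R>\rho$,
\begin{equation} \label{cutoff}
u=1\ \mbox{ on }B_\rho,\qquad u=0\ \mbox{ outside }B_R,\qquad
\|\nabla u\|^2=S/16 .
\end{equation}
Then $\psi:=u\chi+v\in H^1_0(\Omega)$, and (\ref{identity}) applies
because $\nabla u=0$ on $B_\rho$. Thus
$$
L(\psi)\le\Big(\frac1{16}+\frac{\pi}{12}-\frac{\beta}{2}\Big)S
\le-\frac{S}{16}\,.
$$
Since $0\le\psi\le2$ and $\psi=0$ outside $B_R\times(-\pi,\pi)$, we
have $\|\psi\|^2\le8\pi|B_R|$, so
\begin{equation} \label{upper}
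\epsilon-1\le-\frac{S}{128\pi|B_R|}\,.
\end{equation}

For $n=1$ we satisfy (\ref{cutoff}) by taking $R=\rho+32/S$ and $u$
linear in $|x|$ on $\rho\le|x|\le R$. In particular, $\epsilon<1$
whenever $\WW\ne\emptyset$. For small $I(\WW)$ we may choose
$\rho=1+\max_k|x_k|$, $z_k=x_k$ and $r_k=a_k$. Then $S=I(\WW)/2$ and
$|B_R|\le66/S$, so (\ref{upper}) yields
$\epsilon-1\le-2^{-17}I(\WW)^2$.

\begin{remark}
{\rm How small $I(\WW)$ must be in (ii) necessarily depends on the
points $x_k$. Indeed, two windows of given widths which are far
enough apart carry two such trial functions with disjoint supports,
and hence at least two eigenvalues.}
\end{remark}

The lower bound needs two elementary inequalities.

\begin{lemma} \label{transverse}
If $w\in H^1(0,\pi)$, $w(\pi)=0$ and $(w,\chi)=0$, then
$\|w'\|^2-\|w\|^2\ge\frac13\|w'\|^2$.
\end{lemma}
\emph{Proof:} Let $\|w\|=1$. With the Neumann condition at $0$ and
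the Dirichlet condition at $\pi$, the two lowest eigenvalues of
$-d^2/dy^2$ are $\frac14$ and $\frac94$, and the normalized ground
state is $e(y)=\beta\cos(y/2)$. Bessel's inequality for the
orthonormal pair $w,\chi$ gives
$(w,e)^2\le1-(\chi,e)^2=1-(\frac{8}{3\pi})^2<\frac38$. Therefore
$\|w'\|^2\ge\frac94-2(w,e)^2\ge\frac32$, which is the claim.
\quad\QED
\medskip

We say that finitely many cubes $C_k=x_k+(-a_k,a_k)^n$ form a
\emph{separated cover} of $\WW$ if they cover $\WW$ and the tripled
cubes $C_k^*:=x_k+(-3a_k,3a_k)^n$ are mutually disjoint. Every
bounded $\WW$ has such a cover, consisting of one large cube.

\begin{lemma} \label{trace}
Let $\{C_k\}$ be a separated cover of $\WW$. If
$v\in C^1(\overline{\Sigma}_+)$ satisfies $v(\cdot,\pi)=0$ and
$v(x,0)=0$ for $x\notin\WW$, then
$$
\sum_k\frac1{2\pi a_k}\int_{C_k}v(x,0)^2\,dx\le\|\nabla v\|^2 .
$$
\end{lemma}
\emph{Proof:} Extend $v$ by zero to $y>\pi$. Let $n=1$, and use polar
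coordinates $(r,\theta)$ centred at $(x_k-a_k,0)$. For $0<r<2a_k$,
the upper semicircle of radius $r$ lies over $C_k^*$. Its left end is
in $(C_k^*\setminus C_k)\times\{0\}$, where $v=0$. By the Schwarz
inequality,
$$
v(x_k-a_k+r,0)^2\le\Big(\int_0^\pi|\nabla v|\,r\,d\theta\Big)^2
\le2\pi a_k\int_0^\pi|\nabla v|^2\,r\,d\theta .
$$
Integration over $r$ gives
$$
\int_{C_k}v(x,0)^2\,dx\le
2\pi a_k\int_{C_k^*\times(0,\pi)}|\nabla v|^2\,dx\,dy .
$$
For $n=2$ we obtain the same inequality by fixing the second
component of $x$, arguing as above, and integrating over that
component. It remains to divide by $2\pi a_k$ and sum over $k$.
\quad\QED

\begin{proposition} \label{comparison}
Let $\{C_k\}$ be a separated cover of $\WW$, and put
$V:=12\sum_ka_k\mathbf{1}_{C_k}$. For $\psi\in H^1_0(\Omega)$ define
$$
u(x)=(T\psi)(x):=\frac1{\sqrt2}\int_0^\pi
\big(\psi(x,y)+\psi(x,-y)\big)\chi(y)\,dy .
$$
Then $u\in H^1(\R^n)$, $\|u\|\le\|\psi\|$, and
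\begin{equation} \label{main}
L(\psi)\ge\|\nabla u\|^2-\int Vu^2\,dx .
\end{equation}
\end{proposition}
\emph{Proof:} The Schwarz inequality gives $\|u\|\le\|\psi\|$ and
$\|\nabla u\|\le\|\nabla\psi\|$, so by density we may assume
$\psi\in C_0^\infty(\Omega)$. The functions
$\psi^\pm(x,y):=2^{-1/2}(\psi(x,y)\pm\psi(x,-y))$ on $\Sigma_+$
satisfy $L(\psi)=L(\psi^+)+L(\psi^-)$. Moreover, $L(\psi^-)\ge0$
because $\psi^-$ vanishes at $y=0$ and $y=\pi$.

Write $\psi^+=u\chi+v$. Then $v$ vanishes at $y=\pi$, and
$g:=v(\cdot,0)$ vanishes outside $\WW$. For every $x$ the function
$v(x,\cdot)$ is orthogonal to $\chi$, so the two lemmas give
$$
L(v)\ge\frac13\|\nabla v\|^2\ge\sum_k\int_{C_k}\frac{g^2}{6\pi a_k}\,dx .
$$
Differentiating the orthogonality relation shows that
$\nabla_xv(x,\cdot)$ is orthogonal to $\chi$ too. Hence
(\ref{identity}) applies, and
$$
L(\psi^+)\ge\|\nabla u\|^2
+\sum_k\int_{C_k}\Big(\frac{g^2}{6\pi a_k}-2\beta ug\Big)dx .
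$$
The integrand is at least $-6\pi\beta^2a_ku^2=-12a_ku^2$. \quad\QED

\medskip\noindent
\emph{(b) The lower bound.} Let $n=1$. If $I(\WW)$ is small, the
windows themselves form a separated cover, and
$\int V\,dx=12I(\WW)$. Every $u\in H^1(\R)$ satisfies
$u(x)^2=\int_{-\infty}^xuu'-\int_x^\infty uu'\le\|u\|\,\|u'\|$, so
(\ref{main}) gives
$$
L(\psi)\ge\|u'\|^2-12I(\WW)\|u\|\,\|u'\|
\ge-36I(\WW)^2\|u\|^2\ge-36I(\WW)^2\|\psi\|^2 .
$$
Thus $\epsilon-1\ge-36I(\WW)^2$.

\medskip\noindent
\emph{(c) The structure of the spectrum.} Let again $n\in\{1,2\}$,
and take any separated cover of $\WW$. Cover the set $\{V\ne0\}$ by
non--overlapping closed cubes $K_1,\dots,K_m$ whose side $\ell$
satisfies $\|V\|_\infty\le(\pi/\ell)^2$. If $u=T\psi$ has mean zero
on each $K_j$, the Poincar\'e inequality
$\int_{K_j}|\nabla u|^2\ge(\pi/\ell)^2\int_{K_j}u^2$ and (\ref{main})
give $L(\psi)\ge0$. These are $m$ linear conditions on $\psi$, while
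$L(\psi)<0$ for every nonzero $\psi$ in the spectral subspace of $H$
for $[0,1)$. Consequently,
\begin{equation} \label{count}
\dim\operatorname{Ran}\mathbf{1}_{[0,1)}(H)\le m .
\end{equation}
The spectrum below $1$ thus consists of at most $m$ eigenvalues,
counted with multiplicity. Each of them exceeds $(\pi/D)^2$, because
a nonzero $\psi\in H^1_0(\Sigma)$ satisfies
$\|\psi_y\|\ge(\pi/D)\|\psi\|$ and $\nabla_x\psi\ne0$.

Given $\lambda\ge0$, choose normalized $u_j\in C_0^\infty(\R^n)$ with
$\|(\Delta+\lambda)u_j\|\to0$, and translate them so that their
supports are disjoint from each other and from $\overline{\WW}$. The
functions $u_j\chi$ are orthonormal, lie in the domain of $H$, and
satisfy $\|(H-1-\lambda)u_j\chi\|\to0$. Hence
$\sigma_{\rm ess}(H)=[1,\infty)$.

For $n=1$ we know from (a) that $\epsilon<1$ if $\WW\neq\emptyset$,
which completes (i). If $I(\WW)$ is small, we use the cover from (b).
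Then $\|V\|_\infty=12\max_ka_k$ is small, and the single interval
$K_1=[-\rho,\rho]$ with $\rho=1+\max_k|x_k|$ suffices. By
(\ref{count}), $\epsilon$ is the only discrete eigenvalue and it is
simple. Parts (a) and (b) now give (\ref{2D}). \quad\QED

\section{Layers with a small window}

Now let $n=2$ and let $\WW\subset\R^2$ be any bounded open set.
Boundedness is tacit in \cite{EV2} and cannot simply be dropped, as
$\WW=\R^2$ shows. No regularity of $\partial\WW$ is required.

\begin{theorem} \label{layers}
Assertion {\rm (i)} of Theorem~\ref{strips} holds for
$H(d_1,d_2;\WW)$. Moreover, let $\WW=aM$, where $M\subset B_1$ is
open and nonempty. There are $c_1,c_2>0$ such that for all
sufficiently small $a$ the discrete spectrum is a single simple
eigenvalue $\epsilon(aM)$, and
\begin{equation} \label{3D}
-\exp(-c_1a^{-3})\le\epsilon(aM)-\Big(\frac{\pi}{d}\Big)^2
\le-\exp(-c_2a^{-3}) .
\end{equation}
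\end{theorem}

\noindent
\emph{Proof:} We again assume $d_2\le d_1=\pi$. For small $a$, the
constant factors produced by scaling can be absorbed by changing
$c_1$ and $c_2$.

\medskip\noindent
\emph{(a) The upper bound.} Take $u(x)=\ln(R/|x|)/\ln(R/\rho)$ for
$\rho\le|x|\le R$. Then $\|\nabla u\|^2=2\pi/\ln(R/\rho)$, so
(\ref{cutoff}) holds with $R=\rho e^{32\pi/S}$, and (\ref{upper})
becomes
$$
\epsilon-1\le-\frac{S}{128\pi^2\rho^2}\,e^{-64\pi/S}.
$$
Thus $\epsilon<1$ whenever $\WW\ne\emptyset$. Together with part (c)
of the previous proof, this establishes (i). Let now $\WW=aM$, and
let $b$ be the radius of a disc contained in $M$. For small $a$ we
may take $\rho=1$ and $S=b^3a^3$, which gives
$\epsilon-1\le-\exp(-65\pi b^{-3}a^{-3})$.

\medskip\noindent
\emph{(b) The lower bound.} We cover $aM$ by the single square
$(-a,a)^2$, so that $\|V\|_\infty=12a$ and $\int V\,dx=48a^3$. For
small $a$ we may use (\ref{count}) with $m=1$ and $K_1=[-1,1]^2$.
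Hence $\epsilon$ is the only discrete eigenvalue and it is simple.

For $u=T\psi$ and $\kappa>0$ put
$E:=\|\nabla u\|^2+\kappa^2\|u\|^2$. Let $u_0$ be obtained from $u$
by restricting its unitary Fourier transform $\hat u$ to the disc
$|\xi|<1$. The Plancherel identity and the Schwarz inequality give
$\|u-u_0\|^2\le E$ and
$$
\|u_0\|_\infty^2\le\frac1{4\pi^2}\Big(\int_{|\xi|<1}|\hat u|\,d\xi\Big)^2
\le\frac{E}{4\pi^2}\int_{|\xi|<1}\frac{d\xi}{|\xi|^2+\kappa^2}
=\frac{E}{4\pi}\ln(1+\kappa^{-2}) .
$$
Therefore
$$
\int Vu^2\,dx\le2\|u_0\|_\infty^2\int V\,dx+2\|V\|_\infty\|u-u_0\|^2
\le\Big(\frac{24a^3}{\pi}\ln(1+\kappa^{-2})+24a\Big)E .
$$
Choose $\kappa^2=\exp(-\frac18a^{-3})$. The bracket then tends to
$3/\pi<1$ as $a\to0$. For small $a$, (\ref{main}) consequently gives
$$
L(\psi)\ge\|\nabla u\|^2-E=-\kappa^2\|u\|^2\ge-\kappa^2\|\psi\|^2 ,
$$
that is, $\epsilon-1\ge-\exp(-\frac18a^{-3})$. \quad\QED

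\begin{remark}
{\rm The proof also covers several windows,
$\WW=\bigcup_{k=1}^N(x_k+a_kM_k)$, with fixed distinct points $x_k$
and nonempty open sets $M_k\subset B_1$. Let $M_k$ contain a disc of
radius $b_k$, and take $\rho=1+\max_k|x_k|$ and $K_1=[-\rho,\rho]^2$.
For small $a_k$ we have $S=\sum_kb_k^3a_k^3$,
$\int V\,dx=48\sum_ka_k^3$ and $\|V\|_\infty=12\max_ka_k$. Hence
Theorem~\ref{layers} remains valid with $a^3$ replaced by
$\sum_ka_k^3$.}
\end{remark}

\section{Conclusions}

The estimates (\ref{2D}) and (\ref{3D}) have a common origin. A
boundary value $g$ on a window of size $a$ costs an energy of order
at least $a^{-1}\int g^2$, while its coupling to the first mode gains
$2\beta\int ug$. The balance is a well with depth of order $a$ and
integral of order $a^{n+1}$. The dimension matters only when we ask
how strongly such a well binds.

We have not tried to optimize the constants. The exact leading
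coefficients depend on the shape of the eigenfunction near the
windows, which Lemma~\ref{trace} and our conical trial function
ignore. For these coefficients we refer to \cite{Po1,Po2,Ga,HW}.

\end{document}
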